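\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb R^n_+}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\ }

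\title[The free boundary problem in critical Besov spaces]{The free boundary Navier--Stokes problem in critical Besov spaces: the exact range of stability of the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The free boundary problem for a viscous incompressible fluid of infinite depth without surface tension is considered in dimension $n\ge2$, for initial velocities that are small in the critical space $\dot B^{n/p-1}_{p,q}$. Global well-posedness is established for $q=1$ and all finite $p$, whereas earlier results required $p<2n$.

It is then shown that the flat surface is unstable for all other exponents. If $q>1$ or $p=\infty$, smooth data of arbitrarily small norm give the surface a slope of fixed size in arbitrarily short time. In particular, smallness in $L_n$ or in $\dot H^{n/2-1}$ does not keep the surface flat.
\end{abstract}

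\maketitle

\section{Introduction}

The purpose of this article is to determine all the critical Besov norms whose smallness keeps a viscous fluid of infinite depth close to the half-space for all time. The velocity $v$, the pressure $Q$ and the fluid domain $\Omega_t\subset\R^n$, $n\geq2$, obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tv+(v\cdot\nabla)v-\dv\T(v,Q)=0,\qquad \dv v&=0&&\text{in }\Omega_t,\\
\T(v,Q)\bar n=0,\qquad V_{\partial\Omega_t}&=v\cdot\bar n&&\text{on }\partial\Omega_t,\\
v|_{t=0}&=v_0&&\text{in }\Omega_0.
\end{aligned}\right.
\end{equation}
Here $\T(v,Q)=Dv+Dv^\top-QI$, while $\bar n$ is the outer normal and $V_{\partial\Omega_t}$ is the normal velocity of the surface. The system is invariant under the scaling that replaces $v_0$ by $\lambda v_0(\lambda\,\cdot)$.

In the whole space, small data generate global solutions in $\dot H^{n/2-1}$ \cite{FK}, in $L_n$ \cite{Ka}, in $\dot B^{n/p-1}_{p,q}$ for all $p<\infty$ and all $q$ \cite{Ca,BCD}, and in $BMO^{-1}$ \cite{KT}. For $p=\infty$ the problem is ill-posed \cite{BP,Wa}.

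The theory of \eqref{NS} goes back to Solonnikov \cite{So} and Beale \cite{Be}, but critical spaces were reached only recently, through maximal $L_1$-regularity. Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT} proved global well-posedness for $\Omega_0=\Hs$ and small $v_0\in\dot B^{n/p-1}_{p,1}$ when $n\ge3$ and $n-1<p<n$. Ogawa and Shimizu treated $n\le p<2n-1$ in \cite{OS1}, and then $n-1<p<2n-1$ with a non-flat initial surface in \cite{OS2}. The widest range known to us is $n\geq2$, $n-1<p<2n$, due to Shibata and Watanabe \cite{SW}. They remark that it seems optimal, since $p<2n$ is the condition for $\dot B^{n/p}_{p,1}$ to act on $\dot B^{n/p-1}_{p,1}$ by multiplication.

We show that the upper bound on $p$ can be removed, while the index $q=1$ cannot be increased. Our notion of solution is the Lagrangian form of the one in \cite{DHMT}.

\begin{definition}\label{def}
Fix $p\in(n,\infty)$. A \emph{chart} of a Lipschitz epigraph $\Omega$ is a volume-preserving bi-Lipschitz map $X$ from $\Hs$ onto $\Omega$ with $DX-I\in\dot B^{n/p}_{p,1}(\Hs)$. The norm of $DX-I$ is the \emph{size} of the chart.

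We call $(v,Q,\Omega_t)$ a solution on $[0,T]$ if the flow of $v$, started from a chart of $\Omega_0$, consists of charts $X(t)$ of $\Omega_t$, if $u=v\circ X$ and $P=Q\circ X$ satisfy
$$u\in W^1_1(0,T;\dot B^{n/p-1}_{p,1}(\Hs)),\qquad Du,\,P\in L_1(0,T;\dot B^{n/p}_{p,1}(\Hs)),$$
and if \eqref{NS} holds. The interior equations are understood in the sense of distributions, and the boundary condition holds pointwise for almost every $t$.
\end{definition}

\begin{theorem}\label{T1}
Let $n\ge2$ and $n<p<\infty$. There are $c,C>0$ with the following property. Let $\Omega_0=\{x_n>h_0(x')\}$, let $v_0$ be solenoidal in $\Omega_0$, and assume that
$$\|\nabla'h_0\|_{\dot B^{(n-1)/p}_{p,1}(\R^{n-1})}+\|v_0\|_{\dot B^{n/p-1}_{p,1}(\Omega_0)}\le c.$$
Then \eqref{NS} has a unique global solution. One has $\Omega_t=\{x_n>h(t,x')\}$ and
\begin{gather*}
\sup_{t\geq0}\|v\|_{\dot B^{n/p-1}_{p,1}(\Omega_t)}+\int_0^\infty\Big(\|\partial_tv\|_{\dot B^{n/p-1}_{p,1}(\Omega_t)}+\|\nabla v,Q\|_{\dot B^{n/p}_{p,1}(\Omega_t)}\Big)dt\le C\|v_0\|_{\dot B^{n/p-1}_{p,1}},\\
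\sup_{t\geq0}\|\nabla'h(t)\|_{\dot B^{(n-1)/p}_{p,1}}\le C\big(\|\nabla'h_0\|_{\dot B^{(n-1)/p}_{p,1}}+\|v_0\|_{\dot B^{n/p-1}_{p,1}}\big).
\end{gather*}
In Lagrangian variables the solution is a Lipschitz function of the data. If only $\nabla'h_0$ is small, there is a unique local solution for every solenoidal $v_0\in\dot B^{n/p-1}_{p,1}(\Omega_0)$.
\end{theorem}

The critical spaces increase with $p$. Hence small data in $\dot B^{n/p-1}_{p,1}$ generate a global solution for every $1\le p<\infty$. (For $p\le n-1$ we do not claim that their additional regularity persists.) The next two results show that this is the whole range.

\begin{theorem}\label{T2}
Let $n\ge2$. There are a constant $c_*>0$, times $T_m\to0$, and solenoidal fields $v_0^m$ on $\Hs$, which are restrictions of Schwartz functions, such that
$$\|v_0^m\|_{\dot B^{n-1}_{1,q}(\Hs)}\to0\qquad\text{for every }q>1,$$
the solutions issued from $(\Hs,v_0^m)$ are global, and their free surfaces are graphs of functions $h^m$ with
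$$\|\nabla'h^m(t)\|_{\dot B^0_{\infty,\infty}(\R^{n-1})}\ge c_*\qquad\text{for all }t\ge T_m .$$
\end{theorem}

These data tend to zero in $\dot B^{n/p-1}_{p,q}$ for all $p\in[1,\infty]$ and $q>1$. They therefore tend to zero in $\dot H^{n/2-1}$, $L_n$ and $BMO^{-1}$. On the other side, $\dot B^0_{\infty,\infty}$ contains $L_\infty$, $BMO$ and all the spaces $\dot B^{(n-1)/p}_{p,q}$. Stability thus fails even if the slope is measured in one of these weaker critical norms.

\begin{theorem}\label{T3}
Let $n\ge2$. There are $c_*>0$, $T_m\to0$ and solenoidal fields $v_0^m\in C_c^\infty(\Hs)$ with $\|v_0^m\|_{\dot B^{-1}_{\infty,1}}\to0$, such that the solutions issued from $(\Hs,v_0^m)$ are global and their free surfaces are graphs with $\|\nabla'h^m(t)\|_{L_\infty}\ge c_*$ for all $t\ge T_m$.
\end{theorem}

\begin{corollary}
Let $n\geq2$ and $1\le p,q\le\infty$. The following assertion holds if and only if $p<\infty$ and $q=1$: for each $\eta>0$ there is $\delta>0$ such that every smooth solenoidal $v_0$ with $\|v_0\|_{\dot B^{n/p-1}_{p,q}(\Hs)}\le\delta$ generates a global solution whose free surface remains a graph of slope at most $\eta$.
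\end{corollary}

Theorems \ref{T2} and \ref{T3} are instability results and do not produce a singularity. We leave open whether small data in $L_n$ can lead to a self-intersection of the kind constructed in \cite{CCFGG,CS}.

Let us describe the strategy. In Lagrangian coordinates the momentum equation involves only products in the algebra $\dot B^{n/p}_{p,1}$, and the restriction $p<2n$ enters through the incompressibility constraint. With $A=(DX)^{-1}$, $\xi=X-\id$ and $w=Au$, this constraint reads $\dv u=\dv G$, where
$$G=(I-A)u=(w\cdot\nabla)\xi .$$
The first expression controls $\dv G$. The second controls $\partial_tG$ for every finite $p$, because $w$ is solenoidal. The two expressions differ along an iteration. We therefore treat $w$ as a separate unknown, combine them through a heat equation, and show afterwards that they agree at the fixed point. Div-curl structures of the Lagrangian system were already exploited in \cite{OS1}.

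The proof of Theorem \ref{T2} rests on an amplification mechanism. A bump created at a small scale never relaxes, and each larger scale of the data later compresses it horizontally. A succession of $N$ scales of amplitude $\eps$ multiplies the slope by about $e^{nN\eps}$, whereas their contribution to the norm of the data is only $\eps N^{1/q}$. For Theorem \ref{T3} we use the transfer from high to low frequencies, as in \cite{BP,Wa}.

Section \ref{S2} sets up the function spaces and Section \ref{S3} contains the linear theory. The three theorems are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. A lemma on time regularity is proved in the Appendix.

\section{The functional setting}\label{S2}

\subsection{Besov spaces and changes of variables}
From now on $n<p<\infty$, $\sigma=n/p$ and $s=\sigma-1$, so that $-1+1/p<s<0<\sigma<1$. We write
$$B^s=\dot B^s_{p,1}(\Hs),\qquad B^\sigma=\dot B^\sigma_{p,1}(\Hs),\qquad\cB=\dot B^{(n-1)/p}_{p,1}(\R^{n-1}),\qquad\|b\|_*=\|D'b\|_{\cB}.$$
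Spaces on domains are defined by restriction, as in \cite{DHMT}. The norms are chosen invariant under the natural dilations. These are $f\mapsto f(\lambda\,\cdot)$ for $B^\sigma$ and $\cB$, and $f\mapsto f_\lambda:=\lambda f(\lambda\,\cdot)$ for $B^s$. We put $(Du)_{ij}=\partial_ju_i$ and $|D'|=(-\Delta')^{1/2}$, take the divergence of a matrix row by row, and abbreviate $L_r(0,T;B)$ to $L_rB$. Unless stated otherwise, constants depend only on $n$ and $p$, and in particular not on $T$.

We use the following standard facts; see \cite{BCD,DM1,DM2,DHMT}.
\begin{enumerate}
\item[(a)] $B^\sigma$ and $\cB$ are Banach algebras of continuous functions vanishing at infinity, in which restrictions of test functions are dense. The trace maps $B^\sigma$ to $\cB$. The operators $e^{-x_n|D'|}$ and $x_n|D'|e^{-x_n|D'|}$ map $\cB$ to $B^\sigma$.
\item[(b)] Extension by zero is bounded on $B^s$. Moreover $L_1\cap L_p\hookrightarrow B^s$ and $B^s=\dv B^\sigma$.
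\item[(c)] The norm of $\dot B^\sigma_{p,1}(\R^n)$ is equivalent to
$$\int_0^\infty\Big(\rho^{-n}\iint_{|x-y|<\rho}|f(x)-f(y)|^p\,dx\,dy\Big)^{1/p}\frac{d\rho}{\rho^{1+\sigma}} .$$
Hence this space is invariant under bi-Lipschitz maps. The same holds for $\cB$.
\end{enumerate}
If $X$ is a chart of $\Omega$ and $A=(DX)^{-1}$, Piola's identity gives
\begin{equation}\label{piola}
(\dv M)\circ X=\dv\big((M\circ X)A^\top\big).
\end{equation}
By (a)--(c), composition with $X$ is therefore an isomorphism from $\dot B^a_{p,1}(\Omega)$ onto $B^a$ for $a=\sigma$ and $a=s$. Two charts of the same domain differ by a chart of $\Hs$. Thus Definition \ref{def} does not depend on the initial chart.

\subsection{Solenoidal fields}
We use a variant of the extension operator of \cite[Chapter 3]{DHMT}. For a vector field $f=(f',f_n)$ and $x_n>0$, set
$$\cE f(x',-x_n)=\sum_{k=1}^3\beta_k\,(-kf',f_n)(x',kx_n),\qquad(\beta_1,\beta_2,\beta_3)=(6,-8,3).$$
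Since $\sum\beta_k(-k)^i=1$ for $i=0,1,2$, the operator $\cE$ is bounded on $B^s$ and on $B^\sigma$, and $\|D\cE f\|_{\dot B^\sigma_{p,1}}\le C\|Df\|_{B^\sigma}$. Furthermore $\dv\cE f=\cE'\dv f$, where $\cE'$ is a scalar extension operator bounded on $B^s$ and $B^\sigma$.

Solenoidal fields on a Lipschitz epigraph can be approximated by smooth solenoidal ones, by vertical translation and mollification. In particular $\cE$ preserves solenoidality in $B^s$. With $\QQ=\nabla\Delta^{-1}\dv$ on $\R^n$, the formula
$$\PP f=f-(\QQ\cE f)|_{\Hs}$$
thus defines a bounded projection onto the solenoidal fields of $B^s$ and of $B^\sigma$.

\begin{lemma}\label{null}
If $w$ is solenoidal, then $\|(w\cdot\nabla)\xi\|_{B^s}\le C\|D\xi\|_{B^\sigma}\|w\|_{B^s}$.
\end{lemma}

\begin{proof}
Extend $w$ and $\xi$ by $\cE$ and use Bony's decomposition. The two paraproducts are bounded because $D\xi\in L_\infty$ and $w\in\dot B^{-1}_{\infty,1}$. As $\dv w=0$, the remainder equals
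$$\dv\sum_{|j-k|\le1}\dot\Delta_j\xi\otimes\dot\Delta_kw .$$
The general term of this sum has its spectrum in a ball of radius $C2^k$, and its $L_p$ norm is at most $C2^{-k}\|D\xi\|_{L_\infty}\|\dot\Delta_kw\|_{L_p}$. Since $s+1=\sigma>0$, the sum belongs to $\dot B^\sigma_{p,1}$ with the required bound.
\end{proof}

To handle data with large low frequencies on bounded time intervals, we set $\cD_T=B^s+B^\sigma$ for $T<\infty$, with norm
$$[f]_T=\inf\big\{\|f_1\|_{B^s}+\sqrt T\,\|f_2\|_{B^\sigma}:f=f_1+f_2\big\}.$$
We also set $\cD_\infty=B^s$ and $[f]_\infty=\|f\|_{B^s}$. By density, $[f]_T\to0$ as $T\to0$. Splitting $w$ with the help of $\PP$, we see that Lemma \ref{null} remains true with $[\,\cdot\,]_T$ in place of the $B^s$ norm.

\begin{lemma}\label{comp}
Let $X_0=\id+\xi_0$ be a chart of small size and $u_0\in\cD_T$. Then $u_0\circ X_0^{-1}$ is solenoidal if and only if $u_0=w_0+(w_0\cdot\nabla)\xi_0$ for some solenoidal $w_0\in\cD_T$. In that case $[w_0]_T\le C[u_0]_T$, and $w_0$ is a locally Lipschitz function of $(D\xi_0,u_0)$.
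\end{lemma}

\begin{proof}
The equation $w_0+\PP((w_0\cdot\nabla)\xi_0)=\PP u_0$ has a unique solenoidal solution. It is given by a Neumann series, which converges both in $\cD_T$ and in $B^\sigma$. For fields that also lie in $B^\sigma$, the equivalence is Piola's identity, with $w_0=(DX_0)^{-1}u_0$. The general case follows by approximating solenoidal fields in $\Hs$ and in $X_0(\Hs)$.
\end{proof}

\subsection{Time-dependent spaces}
For $0<T\le\infty$, we define $E_T$, $Y_T$ and $Z_T$ by the norms
\begin{align*}
\|u\|_{E_T}&=[u(0)]_T+\|\partial_tu\|_{L_1B^s}+\|Du\|_{L_1B^\sigma},\\
\|w\|_{Y_T}&=[w(0)]_T+\|\partial_tw\|_{L_1B^s}+\|w\|_{L_2B^\sigma},\\
\|H\|_{Z_T}&=\|H\|_{L_1B^\sigma}+\int_0^\infty\|H(\cdot+\tau)-H\|_{L_1(\R;L_p)}\frac{d\tau}{\tau^{1+\sigma/2}}+\sup_{t'\in\R}\int_0^T\frac{\|H(t)\|_{L_p}}{|t-t'|^{\sigma/2}}\,dt .
\end{align*}
In the last line, $H$ is extended by zero outside $(0,T)$. The bound $\|e^{t\Delta}\dot\Delta_jf\|_{L_p}\le Ce^{-c4^jt}\|\dot\Delta_jf\|_{L_p}$ gives the usual estimate on $\R^n$:
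\begin{equation}\label{heat}
\|\zeta\|_{E_T}\le C\big([\zeta(0)]_T+\|\partial_t\zeta-\Delta\zeta\|_{L_1\dot B^s_{p,1}}\big).
\end{equation}

\begin{lemma}\label{time}
We have
\begin{gather*}
\|u\|_{Y_T}+\|Du\|_{Z_T}\le C\|u\|_{E_T},\\
\|aH\|_{Z_T}\le C\big(\|a(0)\|_{B^\sigma}+\|\partial_ta\|_{L_1B^\sigma}\big)\|H\|_{Z_T}.
\end{gather*}
\end{lemma}

The proof is given in the Appendix.

\section{The Stokes system with a Neumann-type boundary condition}\label{S3}

For a matrix field $A$, we write $\D_A(V)=DV\,A+(DV\,A)^\top$ and $\T_A(V,\Pi)=\D_A(V)-\Pi I$.

\subsection{The stationary problem}
Let $\mathcal X$ be the space of pairs $(V,\Pi)$ with $DV,\Pi\in B^\sigma$, where $V$ is taken modulo constants. If $A-I\in B^\sigma$, the operator
$$\cS_A(V,\Pi)=\Big(-\dv\big(\T_A(V,\Pi)A^\top\big),\ \tr(DV\,A),\ \T_A(V,\Pi)A^\top e_n|_{x_n=0}\Big)$$
maps $\mathcal X$ to $B^s\times B^\sigma\times\cB$. For $A$ and $\tilde A$ close to $I$, we have
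\begin{equation}\label{SA}
\|\cS_A-\cS_{\tilde A}\|\le C\|A-\tilde A\|_{B^\sigma}.
\end{equation}

\begin{proposition}\label{stat}
The operator $\cS_I$ is an isomorphism. If $\cS_I(V,\Pi)=(f,g,H)$, then
\begin{equation}\label{normal}
\|V_n|_{x_n=0}\|_*\le C\big(\|f\|_{B^s}+\|g\|_{B^\sigma}+\|H_n\|_{\cB}\big).
\end{equation}
\end{proposition}

The tangential load $H'$ does not appear in \eqref{normal}. This classical property of the Boussinesq--Cerruti solution for an incompressible medium is essential in Section \ref{S5}.

\begin{proof}
After subtracting a whole-space solution, we may assume that $f=0$ and $g=0$. For $\|b\|_*<\infty$, set
$$U=e^{-x_n|D'|}b,\qquad Lb=U+x_n\nabla|D'|^{-1}\dv U .$$
Then $(Lb,-2\dv U)\in\mathcal X$ solves the homogeneous Stokes equations, and $Lb=b$ on the boundary.

Every solution in $\mathcal X$ has this form. Indeed, $\Pi$ is the Poisson extension of its trace. The field $U=V+\frac12x_n\nabla|D'|^{-1}\Pi$ is harmonic with $DU\in B^\sigma$, so it is also a Poisson extension. Finally, $\dv V=0$ gives $\Pi=-2\dv U$.

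The boundary stress of this solution is
$$H'=-|D'|b'+|D'|^{-1}\nabla'\dv'b',\qquad H_n=-2|D'|b_n .$$
Both symbols are elliptic and homogeneous of degree one, and the result follows.
\end{proof}

The next lemma is in the spirit of \cite{DaM}.

\begin{lemma}\label{chart}
If $b:\R^{n-1}\to\R^n$ and $\|b\|_*$ is small, there is a chart $X_b=\id+\xi_b$ of size at most $C\|b\|_*$ with $\xi_b=b$ on the boundary.
\end{lemma}

\begin{proof}
For $g\in B^\sigma$, let $V^g=\nabla\Delta^{-1}\cE'g$ and $\mathcal Rg=V^g-L(V^g|_{x_n=0})$. Then $\dv\mathcal Rg=g$, the trace of $\mathcal Rg$ is zero, and $\|D\mathcal Rg\|_{B^\sigma}\le C\|g\|_{B^\sigma}$. The expression $1+\dv\xi-\det(I+D\xi)$ is a polynomial in $D\xi$ with no terms of degree less than two. Hence
$$\xi=Lb+\mathcal R\big(1+\dv\xi-\det(I+D\xi)\big)$$
can be solved by contraction. Taking the divergence gives $\det(I+D\xi)=1$. As $D\xi$ is small in $L_\infty$, the map $\id+\xi$ is bi-Lipschitz onto a Lipschitz epigraph.
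\end{proof}

\subsection{The evolutionary problem}
Consider
\begin{equation}\label{St}
\partial_tz-\dv\T(z,P)=f,\qquad\dv z=0,\qquad\T(z,P)e_n=H\ \text{ on }\partial\Hs,\qquad z(0)=z_0 .
\end{equation}
We take the case $H=0$ from the literature. It holds for all $1<p<\infty$ and $-1+1/p<s\le0$; we state it for our exponents.

\begin{theorem}[{\cite[Theorem 2.1]{OS1}}; see also \cite{SW}]\label{MR}
Let $T=\infty$ and $H=0$, let $z_0\in B^s$ be solenoidal, and let $f\in L_1B^s$. Then \eqref{St} has a unique solution in $E_\infty\times L_1B^\sigma$, and
$$\|z\|_{E_\infty}+\|P\|_{L_1B^\sigma}\le C\big(\|z_0\|_{B^s}+\|f\|_{L_1B^s}\big).$$
\end{theorem}

In \cite{OS1} the estimate is written for $\nabla^2z,\nabla P\in L_1B^s$ and $P|_{x_n=0}\in L_1\cB$, which is equivalent. Uniqueness requires no time regularity of the trace of $P$. Indeed, the Laplace transform of a solution with zero data is a bounded solution of the homogeneous resolvent problem that vanishes at infinity. It is zero by the Lopatinskii--Shapiro condition.

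\begin{proposition}\label{lin}
Let $0<T\le\infty$, let $z_0\in\cD_T$ be solenoidal, and let $f\in L_1B^s$ and $H\in Z_T$. Then \eqref{St} has a unique solution in $E_T\times L_1B^\sigma$, and
$$\|z\|_{E_T}+\|P\|_{L_1B^\sigma}\le C\big([z_0]_T+\|f\|_{L_1B^s}+\|H\|_{Z_T}\big).$$
\end{proposition}

\begin{proof}
By \eqref{heat} and Lemma \ref{time}, we may subtract $e^{t\Delta}\cE z_0$ and assume that $z_0=0$. We then remove $H$ by means of a vector potential, as in \cite[Chapter 5]{DHMT}.

Extend $H$ evenly in $x_n$. Let $S_j$ be a smooth space-time Fourier cut-off to $|\tau|\lesssim4^j$, $|\eta|\lesssim2^j$, and put $H^j=(S_{j+1}-S_j)H$. The first two terms in the norm of $Z_T$ give
$$\sum_j2^{j\sigma}\|H^j\|_{L_1L_p}\le C\|H\|_{Z_T},$$
and $H=\sum H^j$ in $L_1L_\infty$. Fix a Schwartz function $\rho$ on $\R$ with $\rho(0)=1$ and compact spectrum, and set
$$\varphi^j=\tfrac12x_n^2\,\rho(2^jx_n)\,(H^j)'(t,x',0),\qquad z^\flat=\sum_j(\partial_n\varphi^j,-\dv'\varphi^j).$$
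The spectrum of $\varphi^j$ lies in $|\tau|\lesssim4^j$, $|\eta|\lesssim2^j$. Bernstein's inequality in $x_n$ gives $\|\varphi^j\|_{L_1L_p}\le C4^{-j}\|H^j\|_{L_1L_p}$. Since $\sigma>0$, it follows that
$$\|\partial_t\varphi^j\|_{L_1\dot B^\sigma_{p,1}}+\|D^2\varphi^j\|_{L_1\dot B^\sigma_{p,1}}\le C2^{j\sigma}\|H^j\|_{L_1L_p}.$$
Integrating in time from $-\infty$, we get the same bound for $\varphi^j$ in $L_\infty\dot B^\sigma_{p,1}$. Hence $\|z^\flat\|_{E_\infty}\le C\|H\|_{Z_T}$.

The field $z^\flat$ is solenoidal, and $\partial_n(z^\flat)'+\nabla'z^\flat_n=H'$ on the boundary. With $P^\flat=2\partial_nz_n^\flat-H_n\in L_1B^\sigma$, we thus have $\T(z^\flat,P^\flat)e_n=H$. Theorem \ref{MR} now provides $(z-z^\flat,P-P^\flat)$.

For uniqueness, continue a solution with zero data beyond $T$ by Theorem \ref{MR}, and apply uniqueness on $\R_+$.
\end{proof}

\section{The free boundary problem for all finite $p$}\label{S4}

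Given a chart $X_0=\id+\xi_0$ and a field $u$, we put
$$\xi=\xi_0+\int_0^tu\,d\tau,\qquad X=\id+\xi,\qquad F=DX,\qquad A=\adj F,\qquad J=\det F .$$
Then $AF=JI$, the columns of $A$ are divergence free, and $\partial_tJ=\tr(Du\,A)=\dv(Au)$. By \eqref{piola}, system \eqref{NS} is the case $f=0$ of
\begin{equation}\label{Lag}
\left\{\begin{aligned}
\partial_tu-\dv\big(\T_A(u,P)A^\top\big)=f,\qquad\dv(Au)&=0&&\text{in }\Hs,\\
\T_A(u,P)A^\top e_n&=0&&\text{on }\partial\Hs,\\
u(0)&=u_0 .
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{main}
There are $c,C>0$ such that the following holds for all $0<T\le\infty$. Let $X_0$ be a chart of size at most $c$, let $u_0\circ X_0^{-1}$ be solenoidal, and let $[u_0]_T+\|f\|_{L_1B^s}\le c$. Then \eqref{Lag} has a unique solution in $E_T\times L_1B^\sigma$. It satisfies
$$\|u\|_{E_T}+\|P\|_{L_1B^\sigma}\le C\big([u_0]_T+\|f\|_{L_1B^s}\big)$$
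and is a Lipschitz function of $(D\xi_0,u_0,f)\in B^\sigma\times\cD_T\times L_1B^s$. Each $X(t)$ is a chart and each $u(t)\circ X(t)^{-1}$ is solenoidal. If $T=\infty$, then $u(t)\to0$ in $B^s$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $w_0$ be given by Lemma \ref{comp}.

\step{Step 1: Nonlinear estimates}
Let $(u,w,P)\in E_T\times Y_T\times L_1B^\sigma$, with $w$ solenoidal. No relation between $u$ and $w$ is assumed. Define
\begin{gather*}
f^\sharp=\dv\big(\T_A(u,P)A^\top-\T(u,P)\big),\qquad H^\sharp=\big(\D_I(u)-F^\top\D_A(u)A^\top\big)e_n,\\
G=(I-A)u,\qquad R=(w\cdot\nabla)\xi .
\end{gather*}
The boundary condition has been multiplied by $F^\top$, as in \cite{SW}, so that $H^\sharp$ does not contain the pressure. Let $\kappa_0=\|D\xi_0\|_{B^\sigma}+\|u\|_{E_T}\le1$. We have $\dv G=\tr(Du\,(I-A))$, and $B^\sigma$ is an algebra. Together with Lemma \ref{time}, this gives
$$\|f^\sharp\|_{L_1B^s}+\|H^\sharp\|_{Z_T}+\|\dv G\|_{L_1B^\sigma}+\|G\|_{L_2B^\sigma}\le C\kappa_0\big(\|u\|_{E_T}+\|P\|_{L_1B^\sigma}\big).$$
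Next, $\partial_tR=(\partial_tw\cdot\nabla)\xi+\dv(u\otimes w)$. The first term is bounded in $L_1B^s$ by Lemma \ref{null}. For the second we use $u,w\in L_2B^\sigma$. Therefore
\begin{equation}\label{R}
\|R\|_{Y_T}\le C\kappa_0\|w\|_{Y_T}.
\end{equation}

\step{Step 2: The fixed point procedure}
Let $\zeta$ solve, in $\R^n$,
\begin{equation}\label{zeta}
\partial_t\zeta-\Delta\zeta=\partial_t\QQ\cE R-\Delta\QQ\cE G,\qquad\zeta(0)=\QQ\cE R(0).
\end{equation}
Since $\Delta\QQ\cE G=\nabla\cE'\dv G$, estimate \eqref{heat} yields
$$\|\zeta\|_{E_T}\le C\big(\|R\|_{Y_T}+\|\dv G\|_{L_1B^\sigma}\big).$$
Thus only the time derivative of $R$ and the divergence of $G$ are needed. Let $(z,\tilde P)$ be the solution of \eqref{St} with force, boundary datum and initial value
$$f+f^\sharp-\partial_t\zeta+\dv\T(\zeta,0),\qquad H^\sharp-\T(\zeta,0)e_n,\qquad w_0+\PP R(0).$$
It exists by Lemma \ref{time} and Proposition \ref{lin}. Set
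$$\tilde u=z+\zeta,\qquad\tilde w=z-\PP R .$$

The triple $(\tilde u,\tilde w,\tilde P)$ is the sum of a bounded linear function of $(w_0,f)$ and of finitely many bounded multilinear expressions in $(D\xi_0,u,w,P)$. Each of these has degree at least two and contains one of $u,w,P$. For small $c$, the map $(u,w,P)\mapsto(\tilde u,\tilde w,\tilde P)$ is therefore a contraction on a small ball. Its fixed point satisfies the stated bound and depends on the data in a Lipschitz way.

At the fixed point we have $w(0)=w_0$ and $u(0)=w_0+R(0)=u_0$. The momentum equation holds, and
\begin{equation}\label{bc}
F^\top\D_A(u)A^\top e_n=Pe_n\qquad\text{on }\partial\Hs .
\end{equation}

\step{Step 3: Recovering incompressibility}
Put $\Theta=G-R\in L_2B^\sigma$ and $e=\zeta-\QQ\cE R$. In $\Hs$ we have $e=u-w-R=u-Fw$. Hence
\begin{equation}\label{Theta}
\Theta=e+w-A(Fw+e)=(I-A)e+(1-J)w .
\end{equation}
By \eqref{zeta}, we have $(\partial_t-\Delta)e=-\Delta\QQ\cE\Theta$ and $e(0)=0$. Let $k$ solve $(\partial_t-\Delta)k=\dv\cE\Theta$ with $k(0)=0$. Then $\dv e=-\Delta k$. Since $u-G=w+e-\Theta$, we find in $\Hs$
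$$\partial_tJ=\dv(u-G)=\dv e-\dv\Theta=-\partial_tk .$$
As $J(0)=1$, this gives $1-J=k$.

On any bounded interval $(0,t)$ we have $\Theta\in L_1B^\sigma$, and the dyadic bounds for the heat kernel give
$$\|e\|_{L_1B^\sigma}+\|k\|_{L_2B^\sigma}\le C\|\Theta\|_{L_1B^\sigma}.$$
Inserting this in \eqref{Theta}, we obtain
$$\|\Theta\|_{L_1B^\sigma}\le C\big(\|I-A\|_{L_\infty B^\sigma}+\|w\|_{L_2B^\sigma}\big)\|\Theta\|_{L_1B^\sigma}.$$
The factor on the right is small, so $\Theta=0$. Thus $J=1$, $u=Fw$ and $\dv(Au)=0$. Now $F^{-\top}=A^\top$, so that \eqref{bc} is the boundary condition of \eqref{Lag}.

Each $X(t)$ is a chart of small size. The identity $u=w+(w\cdot\nabla)\xi$ holds for every $t$ by continuity, so Lemma \ref{comp} shows that $u(t)\circ X(t)^{-1}$ is solenoidal. If $T=\infty$, then $u(t)$ has a limit in $B^s$. This limit is zero because $u\in L_2B^\sigma$.

\step{Step 4: Uniqueness}
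Let $(u,P)\in E_T\times L_1B^\sigma$ be any solution. Then $J=1$, and the norm of $(u,P)$ on $(0,T')$ tends to zero with $T'$. The field $w=Au\in L_2B^\sigma$ is solenoidal and satisfies
$$w+\PP((w\cdot\nabla)\xi)=\PP u .$$
For small $T'$, the Neumann series solving this equation converges in $L_2B^\sigma$ and, by \eqref{R}, in $Y_{T'}$. Hence $w$ is small in $Y_{T'}$, and $w(0)=w_0$. Moreover $G=R$, so that $\zeta=\QQ\cE R$ and $u-\zeta=w+\PP R$.

By uniqueness in Proposition \ref{lin}, the triple $(u,w,P)$ is a fixed point of Step 2 on $(0,T')$. It therefore coincides there with the solution constructed above. After decreasing $c$, this argument can be restarted from any time, because the charts $X(t)$ of the constructed solution remain small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $X_0=X_b$ with $b=h_0e_n$, and $u_0=v_0\circ X_0$. Apply Proposition \ref{main} with $f=0$ and $T=\infty$. If $v_0$ is large, apply it instead with $T$ so small that $[u_0]_T\le c$.

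The bounds for $v$, $\nabla v$ and $Q$ follow by composition with $X(t)^{-1}$. The bound for $\partial_tv=\dv(\T(v,Q)-v\otimes v)$ follows from Lemma \ref{time}. Finally, if $b(t)$ is the trace of $\xi(t)$, then
\begin{equation}\label{graph}
h=b_n\circ(\id+b')^{-1},\qquad\nabla'h=\big((I+D'b')^{-\top}\nabla'b_n\big)\circ(\id+b')^{-1},
\end{equation}
and (a) and (c) give the bound on $\nabla'h$.
\end{proof}

\section{Instability of the flat surface for $q>1$}\label{S5}

In Sections \ref{S5} and \ref{S6} we fix one exponent $p>n$, and $c$ is the constant of Proposition \ref{main}. A solution is called \emph{nearly flat} if each $\Omega_t$ has a chart of size less than $c$. The flow itself need not have small size. By Proposition \ref{main} and a change of chart, a nearly flat solution is the only solution with its data.

\subsection{Perturbation by low frequencies}

\begin{lemma}\label{stab}
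Suppose that the solution issued from $(\Hs,v_0)$ is nearly flat on $[0,T]$, with $T<\infty$. Let $v_0^m\in B^s$ be solenoidal with $[v_0^m-v_0]_1\to0$. Then, for large $m$, the solution issued from $(\Hs,v_0^m)$ exists and is nearly flat on $[0,T]$, and $u^m\to u$ in $E_T$.
\end{lemma}

\begin{proof}
The maps $t\mapsto DX(t)-I\in B^\sigma$ and $t\mapsto u(t)\in B^s$ are continuous. By compactness, there are times $0=t_0<\dots<t_K=T$ and charts $\Psi_i$ of $\Hs$ such that $X(t)\circ\Psi_i$ has size less than $c$ on $[t_i,t_{i+1}]$, and $[u(t_i)\circ\Psi_i]_{t_{i+1}-t_i}<c$.

Apply Proposition \ref{main} successively on these intervals, with data $X^m(t_i)\circ\Psi_i$ and $u^m(t_i)\circ\Psi_i$. The $\Psi_i$ do not depend on $m$. Lipschitz dependence therefore carries the convergence from each interval to the next.
\end{proof}

\subsection{Two profiles}
Let $a_0,a_1$ be real Schwartz functions on $\R^{n-1}$ whose Fourier transforms have compact support away from the origin. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Put
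\begin{gather*}
\varphi=\chi(x_n)\nabla'\big(a_0+x_na_1+\tfrac12x_n^2\Delta'a_0\big),\qquad V=(\partial_n\varphi,-\dv'\varphi),\\
\Pi=-2e^{-x_n|D'|}\Delta'a_1,\qquad\phi=-\Delta V+\nabla\Pi .
\end{gather*}
These are restrictions of Schwartz functions. Direct computation gives $\dv\phi=0$ and $\cS_I(V,\Pi)=(\phi,0,0)$. On the boundary, $V=(\nabla'a_1,-\Delta'a_0)$. We make two choices.

\emph{The bump.} Take $a_1=0$, and choose $a_0$ so that $\beta=-\Delta'a_0$ satisfies $\|\beta\|_*=1$ and $\partial_1\beta(0)\neq0$. We denote the resulting fields by $V^\beta$ and $\phi^\beta$. The pressure is zero, and $V^\beta=\beta e_n$ on the boundary.

\emph{The strain.} Take $a_0=0$, and take $a_1$ radial with $D'^2a_1(0)=-I$. From now on $V,\Pi,\phi$ refer to this choice. Then $V_n=0$ on the boundary, $V(0)=0$, and
$$S:=DV(0)=\diag(-1,\dots,-1,n-1),\qquad\T_0:=\T(V,\Pi)(0)=-2n\diag(1,\dots,1,0).$$
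With $V^\lambda=\lambda^{-1}V(\lambda\,\cdot)$ and $\Pi^\lambda=\Pi(\lambda\,\cdot)$, we have $\cS_I(V^\lambda,\Pi^\lambda)=(\phi_\lambda,0,0)$.

\subsection{The effect of one scale}
Fix a small $\eps>0$ and set
$$\kappa=\frac{1+(n-1)\eps}{1-\eps}\ge1+n\eps .$$
We say that $v_0$ \emph{reaches} $b$ if, for some $T<\infty$, the following hold:
\begin{itemize}
\item the solution issued from $(\Hs,v_0)$ exists and is nearly flat on $[0,T]$;
\item $\Omega_T$ is a translate of $X_b(\Hs)$;
\item $\|v(T)\|_{\dot B^s_{p,1}(\Omega_T)}\le\eps^2$.
\end{itemize}

\begin{proposition}\label{strain}
There are $c_0,C_0>0$ with the following property. If $\eps\le c_0$, $\|b\|_*\le c_0$ and $v_0$ reaches $b$, then for all sufficiently small $\lambda$ a rescaling of $v_0+\eps\phi_\lambda$ reaches some $\hat b$ with
\begin{equation}\label{rec}
\|\hat b'-b'\|_*\le C_0\eps\big(\|b_n\|_*+\eps\big),\qquad\|\hat b_n-\kappa b_n\|_*\le C_0\eps\big(\|b\|_*\|b_n\|_*+\eps\big).
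\end{equation}
\end{proposition}

\begin{proof}
Here $o(1)$ refers to $\lambda\to0$, with $v_0$, $b$ and $\eps$ fixed. The constants in $O(\cdot)$ are independent of all these quantities.

\step{Step 1: The new scale is inactive up to time $T$}
Let $(u^0,X^0)$ be the Lagrangian solution for $v_0$. Let $\Psi$ be a chart of $\Hs$ such that $X^0(T)\circ\Psi=X_b$ up to a translation. We have $[\phi_\lambda]_1\le\lambda\|\phi\|_{B^\sigma}\to0$, so Lemma \ref{stab} applies to $v_0+\eps\phi_\lambda$. Integrating $\partial_tu$ and $Du$ over $(0,T)$, we see that the corresponding solution $(u^\lambda,X^\lambda)$ satisfies
$$u^\lambda(T)=u^0(T)+\eps\phi_\lambda+o(1)\ \text{ in }B^s,\qquad D(X^\lambda(T)\circ\Psi)=DX_b+o(1)\ \text{ in }B^\sigma .$$
Since $D\Psi\to I$ at infinity, the maps $\lambda\Psi(\cdot/\lambda)$ converge locally uniformly to the identity. They are uniformly bi-Lipschitz. By dominated convergence, $\phi(\lambda\Psi(\cdot/\lambda))\to\phi$ in $L_1\cap L_p\hookrightarrow B^s$. After rescaling, this says that $\phi_\lambda\circ\Psi-\phi_\lambda\to0$ in $B^s$. Thus, for small $\lambda$,
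$$u^\lambda(T)\circ\Psi=\eps\phi_\lambda+O(\eps^2)\qquad\text{in }B^s .$$

\step{Step 2: Reduction to a stationary problem}
We restart at time $T$ from the chart $X^\lambda(T)\circ\Psi$ and reset the clock to zero. If $c_0$ is small, Proposition \ref{main} gives a global, nearly flat solution $(u,P)$ of norm $O(\eps)$. Choose $T_1$ so large that the Eulerian velocity at time $T_1$ has norm at most $\eps^2$, and put
$$d=\int_0^{T_1}u\,dt,\qquad\pi=\int_0^{T_1}P\,dt .$$
Let $A_b=(DX_b)^{-1}$. We have $A(t)=A_b+O(\eps)$ in $B^\sigma$, uniformly in $t$. Integrating \eqref{Lag} in time and using \eqref{SA}, we obtain
\begin{equation}\label{int}
\cS_{A_b}(d,\pi)=(\eps\phi_\lambda,0,0)+O(\eps^2).
\end{equation}

\step{Step 3: The response of the small scales}
If $a\in B^\sigma$ and $m$ is a Schwartz function, then $a\,m(\lambda\,\cdot)\to m(0)a$ in $B^\sigma$ as $\lambda\to0$. This is clear for test functions $a$, and it follows in general by density. Since $D\xi_b\,A_b=I-A_b$, we deduce that
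$$D(V^\lambda+S\xi_b)A_b=DV^\lambda+(DV^\lambda-S)(A_b-I)=DV^\lambda+o(1).$$
Consequently,
$$\T_{A_b}(V^\lambda+S\xi_b,\Pi^\lambda)A_b^\top=\T(V^\lambda,\Pi^\lambda)+\T_0(A_b^\top-I)+o(1)\qquad\text{in }B^\sigma .$$
The term $\T_0(A_b^\top-I)$ is divergence free by Piola's identity. Let $\mathbf n$ be the trace of $A_b^\top e_n$. As $\T_0e_n=0$, this term contributes the boundary stress $\T_0\mathbf n=-2n(\mathbf n',0)$.

Define $(W,\varpi)$ by $d=\eps(V^\lambda+S\xi_b+W)$ and $\pi=\eps(\Pi^\lambda+\varpi)$. For small $\lambda$, \eqref{int} becomes
$$\cS_{A_b}(W,\varpi)=\big(0,\,0,\,2n(\mathbf n',0)\big)+O(\eps).$$
The vector $\mathbf n$ is normal to the surface, so $(I+D'b')^\top\mathbf n'=-\mathbf n_n\nabla'b_n$. Hence $\|\mathbf n'\|_{\cB}\le C\|b_n\|_*$. By \eqref{SA} and Proposition \ref{stat},
$$\|(W,\varpi)\|_{\mathcal X}\le C\big(\|b_n\|_*+\eps\big).$$
Replacing $\cS_{A_b}$ by $\cS_I$ therefore produces an error of size $C\|b\|_*(\|b_n\|_*+\eps)$. The main load is tangential, so \eqref{normal} gives, for the traces,
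\begin{equation}\label{W}
\|W'\|_*\le C\big(\|b_n\|_*+\eps\big),\qquad\|W_n\|_*\le C\big(\|b\|_*\|b_n\|_*+\eps\big).
\end{equation}

\step{Step 4: Reparametrization}
Up to a translation, the surface at time $T_1$ is parametrized by
$$y'\longmapsto\big(y'+\eps(V^\lambda)'(y',0),\,0\big)+(I+\eps S)b(y')+\eps W(y',0).$$
Here the $o(1)$ error in the chart has been absorbed into $W$, which preserves \eqref{W} for small $\lambda$.

Let $\psi_\lambda$ be the inverse of $y'\mapsto y'+\eps(V^\lambda)'(y',0)$. These maps are uniformly bi-Lipschitz, and $D'\psi_\lambda-I$ is bounded in $\cB$. Hence $\|g\circ\psi_\lambda\|_*\le C\|g\|_*$, and in particular $W\circ\psi_\lambda$ still satisfies \eqref{W}. Moreover $\psi_\lambda\to(1-\eps)^{-1}\id$ in $C^\infty_{\rm loc}$. Since test functions are dense for $\|\cdot\|_*$, we get
$$\|b\circ\psi_\lambda-b(\cdot/(1-\eps))\|_*\to0 .$$
We compose the parametrization with $\psi_\lambda$ and then dilate the whole solution by the factor $(1-\eps)^{-1}$. The surface becomes $\{(y',0)+\hat b(y')\}$, where
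$$\hat b=(1-\eps)^{-1}(I+\eps S)b+\eps\widehat W=(b',\kappa b_n)+\eps\widehat W$$
and $\widehat W$ satisfies \eqref{W}. This is \eqref{rec}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Let $\alpha>0$ be a small constant, to be fixed below. Let $0<\delta<\alpha$, and set $\eps=\delta^2$ and $m_k=\kappa^k\delta$. Let $N$ be the largest integer with $m_N\le\alpha$. Then $N\le C\delta^{-2}\log(1/\delta)$.

\step{Step 1: Creating a bump}
Apply Proposition \ref{main} to $(\Hs,\delta\phi^\beta)$. Integrate in time until the velocity has norm at most $\eps^2$. As in \eqref{int}, the displacement satisfies $\cS_I(d,\pi)=(\delta\phi^\beta,0,0)+O(\delta^2)$. Hence $d=\delta V^\beta+O(\delta^2)$, and $\delta\phi^\beta$ reaches some $b^0=\delta\beta e_n+O(\delta^2)$.

\step{Step 2: Amplifying it}
We apply Proposition \ref{strain} $N$ times and obtain $b^1,\dots,b^N$. We claim that
\begin{equation}\label{ind}
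\|(b^k)'\|_*\le C_1m_k,\qquad\|b^k_n-m_k\beta\|_*\le C_2m_k^2 .
\end{equation}
Choose $C_1$, and then $C_2$, so large that \eqref{ind} holds for $k=0$ and that
$$nC_1\ge3C_0,\qquad nC_2\ge C_0(2C_1+5).$$
Assume that $\alpha\leq1$, $C_2\alpha\le1$ and $(C_1+2)\alpha\le c_0$. If \eqref{ind} holds for some $k<N$, then $\|b^k_n\|_*\le2m_k$ and $\|b^k\|_*\le(C_1+2)m_k\le c_0$. Using \eqref{rec} and $\eps\le m_k^2\le m_k$, we find
\begin{align*}
\|(b^{k+1})'\|_*&\le(C_1+3C_0\eps)m_k\le C_1m_{k+1},\\
\|b_n^{k+1}-m_{k+1}\beta\|_*&\le\big(\kappa C_2+C_0(2C_1+5)\eps\big)m_k^2\le C_2m_{k+1}^2 .
\end{align*}
This proves the claim.

\step{Step 3: The size of the data}
Taking $\lambda$ small enough at each step, we find that $b^N$ is reached by a field of the form
$$v_0=\delta\phi^\beta_{\lambda_0}+\eps\sum_{k=1}^N\phi_{\lambda_k},\qquad\lambda_{k+1}\le\lambda_k/2 .$$
A Schwartz extension of $\phi$ satisfies $2^{j(n-1)}\|\dot\Delta_j\phi_\lambda\|_{L_1}\le C\min(2^j/\lambda,\lambda/2^j)$. The sum of these bounds over $\lambda=\lambda_1,\dots,\lambda_N$ is a sequence in $j$ of norm at most $C$ in $\ell_\infty$, and at most $CN$ in $\ell_1$. Thus
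$$\|v_0\|_{\dot B^{n-1}_{1,q}}\le C\big(\delta+\eps N^{1/q}\big)\le C\big(\delta+\delta^{2-2/q}\log^{1/q}(1/\delta)\big).$$
For every $q>1$, this tends to zero with $\delta$.

\step{Step 4: The final surface}
Let $T$ be the time at which $b^N$ is reached. By Proposition \ref{main}, the solution continues globally. For $t\ge T$, its surface is described by some $b=b^N+O(\eps^2)$. Since $m_N=\alpha+O(\alpha\eps)$, \eqref{ind} gives
$$\|D'b'\|_{L_\infty}\le C\alpha,\qquad\|\nabla'b_n-\alpha\nabla'\beta\|_{L_\infty}\le C\alpha^2 .$$
After a translation we may assume that $b'(0)=0$, so that $|b'(y')|\le C\alpha|y'|$. As $\beta$ is a Schwartz function, \eqref{graph} yields $\|\nabla'h(t)-\alpha\nabla'\beta\|_{L_\infty}\le C\alpha^2$. Therefore
$$\|\nabla'h(t)\|_{\dot B^0_{\infty,\infty}}\ge\alpha\|\nabla'\beta\|_{\dot B^0_{\infty,\infty}}-C\alpha^2 .$$
We fix $\alpha$ so small that the right-hand side is positive. A last dyadic rescaling makes $T\le\delta$ without changing the norms involved. Letting $\delta\to0$ completes the proof. \qed

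\section{The endpoint $p=\infty$}\label{S6}

We now prove Theorem \ref{T3}. The data are rapidly oscillating waves. They die out quickly, but their Reynolds stress acts on many scales at once. The exponent $p\in(n,\infty)$ of the solution class remains fixed.

\step{Step 1: A stress that tilts the surface}
For $f\in B^s$, set $\ell(f)=\partial_1V_n(0)$, where $\cS_I(V,\Pi)=(f,0,0)$. This functional is bounded, and $\ell(f_\lambda)=\ell(f)$. Moreover $\ell(\phi^\beta)=\partial_1\beta(0)\ne0$.

We have $\phi^\beta=-\dv\T(V^\beta,0)$, and $\T(V^\beta,0)e_n$ vanishes on the boundary. Cutting off near the boundary and near infinity, we thus approximate $\phi^\beta$ in $L_1\cap L_p$ by divergences of symmetric tensors in $C_c^\infty(\Hs)$. Each such tensor is a linear combination of tensors $a^2\theta\otimes\theta$, with $a\in C_c^\infty(\Hs)$ and $|\theta|=1$. Hence there are $a_*$ and $\theta$ such that
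$$\ell_*:=\ell\big(\dv(a_*^2\,\theta\otimes\theta)\big)\ne0 .$$
Fix $K>1$ so large that the functions $a_*(K^j\cdot)$ have disjoint supports. Let $\gamma>0$ be a small constant, let $N$ be large, and put
$$a=\sqrt{\gamma/N}\sum_{j=1}^Na_*(K^j\cdot),\qquad g=-\tfrac14\dv(a^2\theta\otimes\theta).$$
Then
$$\|g\|_{\dot B^s_{p,1}(\R^n)}\le C\gamma,\qquad\ell(g)=-\gamma\ell_*/4,\qquad\eta:=\|a\|_{L_\infty}\le C\sqrt{\gamma/N}.$$
We assume that $N$ is so large that $\eta\le\gamma$.

\step{Step 2: The wave}
Let $\nu$ be a unit vector orthogonal to $\theta$, and let $\chi$ be as in Section \ref{S5}. For large $\Lambda$, define
$$\psi=a\sin(\Lambda\nu\cdot x),\qquad\omega=\chi(\Lambda t)\,e^{-\Lambda^2t}\,(\partial_\nu\psi\,\theta-\partial_\theta\psi\,\nu).$$
In this section $o(1)$ refers to $\Lambda\to\infty$, with $a$ fixed. The field $\omega$ is solenoidal. Splitting $a$ at frequency $\Lambda/2$, we get
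\begin{equation}\label{small}
\|\omega(0)\|_{\dot B^{-1}_{\infty,1}}\le C\|\psi\|_{\dot B^0_{\infty,1}}\le C\eta+o(1).
\end{equation}
For large $\Lambda$ we also have $|D^j\omega|\le C\eta\Lambda^{1+j}e^{-\Lambda^2t}$ for $j=0,1,2$.

The cut-off $\chi(\Lambda t)$ produces only exponentially small errors. Leaving it aside, we compute
\begin{gather*}
(\omega\cdot\nabla)\omega=e^{-2\Lambda^2t}\big(\Lambda^2a\,\partial_\theta a\,\theta+O(\Lambda)\big),\\
(\partial_t-\Delta)(e^{-\Lambda^2t}\psi)=-e^{-\Lambda^2t}\big(2\Lambda\,\partial_\nu a\cos(\Lambda\nu\cdot x)+\Delta a\sin(\Lambda\nu\cdot x)\big).
\end{gather*}
The remainder $O(\Lambda)$ is a pointwise bound that depends on $a$, and it has fixed compact support. The second line is $O(\Lambda^{1+\sigma})e^{-\Lambda^2t}$ in $\dot B^\sigma_{p,1}$. It follows that $f_0:=-(\partial_t-\Delta)\omega-(\omega\cdot\nabla)\omega$ satisfies
\begin{equation}\label{f0}
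f_0=2\Lambda^2e^{-2\Lambda^2t}g+o(1)\ \text{ in }L_1\dot B^s_{p,1},\qquad\|f_0(t)\|_{\dot B^\sigma_{p,1}}\le C_a\Lambda^{2+\sigma}e^{-\Lambda^2t}.
\end{equation}
We write $f_0=\dv M$ with $M=D\Delta^{-1}f_0$.

\step{Step 3: The remainder}
We look for $v=\omega+r$ with $r(0)=0$. Then $r$ has to solve \eqref{NS} with the force $\dv(M-\omega\otimes r-r\otimes\omega)$. In the Lagrangian coordinates of $r$, this is \eqref{Lag} with $X_0=\id$, $u_0=0$ and
$$f=\cF(u):=\dv\Big(\big(M\circ X-(\omega\circ X)\otimes u-u\otimes(\omega\circ X)\big)A^\top\Big).$$
Note that $\cF(0)=f_0$. We claim that, on a small ball of $E_\infty$,
\begin{equation}\label{Lip}
\|\cF(u)-\cF(\tilde u)\|_{L_1B^s}\le\big(C\gamma+o(1)\big)\|u-\tilde u\|_{E_\infty}.
\end{equation}

To see this, first observe that $\|X(t)-\tilde X(t)\|_{B^\sigma}\le C\sqrt t\,\|u-\tilde u\|_{E_\infty}$. Convex combinations of $X$ and $\tilde X$ are uniformly bi-Lipschitz. By \eqref{f0},
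$$\|M\|_{L_1\dot B^\sigma_{p,1}}\le C\gamma+o(1),\qquad\int_0^\infty\sqrt t\,\|DM\|_{\dot B^\sigma_{p,1}}dt\le C_a\Lambda^{\sigma-1}=o(1).$$
With the mean value formula, these bounds handle the terms containing $M$.

Next, if $|m|\le\mu$ and $|Dm|\le\mu\Lambda$, then (c) and interpolation give
$$\|mu\|_{B^\sigma}\le C\mu\big(\|u\|_{B^\sigma}+\Lambda^\sigma\|u\|_{L_p}\big)\le C\mu\big(\|u\|_{B^\sigma}+\Lambda\|u\|_{B^s}\big).$$
Take $m=\omega\circ X$ and $\mu=C\eta\Lambda e^{-\Lambda^2t}$. Since $E_\infty\hookrightarrow L_2B^\sigma\cap L_\infty B^s$, we obtain
$$\|(\omega\circ X)\otimes u\|_{L_1B^\sigma}\le C\eta\|u\|_{E_\infty}.$$
For the difference $\omega\circ X-\omega\circ\tilde X$, we use the mean value formula and the same estimate with $D\omega$ in place of $\omega$. This costs a factor $\Lambda\sqrt t$, which is absorbed by the exponential. As $\eta\le\gamma$, \eqref{Lip} follows.

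We have $\|f_0\|_{L_1B^s}\le C\gamma$ for large $\Lambda$. By \eqref{Lip} and Proposition \ref{main}, the map that sends $u$ to the solution of \eqref{Lag} with force $\cF(u)$ is a contraction on a ball of radius $C\gamma$ in $E_\infty$. Let $u$ be its fixed point and $P$ the associated pressure.

\step{Step 4: Back to Eulerian coordinates}
Set $r=u\circ X^{-1}$, $Q=P\circ X^{-1}$ and $\Omega_t=X(t,\Hs)$. The wave vanishes for $t\ge C/\Lambda$, and until then $|X-\id|\le C\Lambda^{-1/2}$. For large $\Lambda$, the support of $\omega(t)$ is therefore a compact subset of $\Omega_t$ for all $t$. Hence $v=\omega+r$ solves \eqref{NS} with $v_0=\omega(0)$.

It is a solution in the sense of Definition \ref{def}. Indeed, $\int_0^\infty\|Dv,Q\|_{\dot B^\sigma_{p,1}(\Omega_t)}dt<\infty$, and $v=r$ near the surface. So the flow $\widehat X$ of $v$ is bi-Lipschitz and volume preserving from $\Hs$ onto $\Omega_t$. By (c), $Dv\circ\widehat X$ and $Q\circ\widehat X$ belong to $L_1B^\sigma$. The linear equation $\partial_tD\widehat X=(Dv\circ\widehat X)D\widehat X$ then gives $D\widehat X-I\in C_b(\R_+;B^\sigma)$. Finally, the momentum equation and \eqref{piola} give $\partial_t(v\circ\widehat X)\in L_1B^s$.

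\step{Step 5: The slope}
By \eqref{f0} and \eqref{Lip}, we have $\int_0^\infty\cF(u)\,dt=g+O(\gamma^2)$ in $B^s$ for large $\Lambda$. Integrate \eqref{Lag} over $(0,t)$ and recall that $u(t)\to0$. For all large $t$, we get
$$\cS_I\Big(\xi(t),\int_0^tP\,d\tau\Big)=(g,0,0)+O(\gamma^2),\qquad\text{whence}\qquad\partial_1\xi_n(t,0)=-\gamma\ell_*/4+O(\gamma^2).$$
We fix $\gamma$ small, independently of $N$ and $\Lambda$. Then \eqref{graph} gives $\|\nabla'h(t)\|_{L_\infty}\ge\gamma|\ell_*|/8$ for all large $t$.

Finally, let $N\to\infty$ and choose $\Lambda$ large for each $N$. By \eqref{small}, the data tend to zero in $\dot B^{-1}_{\infty,1}$. A dyadic rescaling makes the waiting time tend to zero. This proves Theorem \ref{T3}. \qed

\section*{Appendix: Proof of Lemma \ref{time}}

Let $u_j=\dot\Delta_j\cE u$, extended by zero outside $(0,T)$. Put $\theta_j=\min(T,4^{-j})$ and $\mu_j=2^j\sqrt{\theta_j}\le1$, and define
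$$c_j=2^{js}\big(\mu_j\|u_j(0)\|_{L_p}+\|\partial_tu_j\|_{L_1L_p}+4^j\|u_j\|_{L_1L_p}\big),\qquad m_j=2^{-js}c_j/\mu_j ,$$
with the time norms taken on $(0,T)$. Then $\sum c_j\le C\|u\|_{E_T}$. Distinguishing the cases $T\ge4^{-j}$ and $T<4^{-j}$, we find
$$\|u_j\|_{L_\infty L_p}\le m_j,\qquad\|u_j\|_{L_1L_p}\le\theta_jm_j,\qquad\|u_j(\cdot+\tau)-u_j\|_{L_1(\R;L_p)}\le C\min(\tau,\theta_j)\,m_j .$$
Hence $2^{j\sigma}\|u_j\|_{L_2L_p}\le2^{j\sigma}\sqrt{\theta_j}\,m_j=c_j$. The last two terms in $\|Du_j\|_{Z_T}$ are bounded by
$$C\,2^j\theta_j^{1-\sigma/2}m_j=C\mu_j^{1-\sigma}c_j\le Cc_j .$$
Summation over $j$ proves the first inequality.

For the second, extend $a$ by constants outside $(0,T)$. Since $B^\sigma$ is an algebra embedded in $L_\infty$, only the term $(a(t+\tau)-a(t))H(t)$ needs attention. By Fubini's theorem, its contribution is at most
\begin{multline*}
\int_0^\infty\!\!\int_0^T\!\!\int_t^{t+\tau}\|\partial_ta(t')\|_{L_\infty}\|H(t)\|_{L_p}\,dt'\,dt\,\frac{d\tau}{\tau^{1+\sigma/2}}\\
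=\frac2\sigma\iint_{t<t'}\|\partial_ta(t')\|_{L_\infty}\frac{\|H(t)\|_{L_p}}{(t'-t)^{\sigma/2}}\,dt\,dt'\le C\|\partial_ta\|_{L_1B^\sigma}\|H\|_{Z_T}.
\end{multline*}
This completes the proof. \qed

\end{document}
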